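\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\SpCat}{\mathsf{Sp}^{\Sigma}\text{-}\mathrm{Cat}}
\newcommand{\sCat}{s\mathbf{Set}\text{-}\mathrm{Cat}}
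\newcommand{\uS}{\underline{\mathbb S}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sd}{Sd}

\begin{document}

\title{Enriched homotopy theory of spectral categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stable quasi-equivalences of spectral categories are the weak equivalences of a right proper Quillen model structure which is enriched in spaces: it is a cubical model structure, and it satisfies axiom SM7 for an explicit simplicial enrichment. We also show that Tabuada's model structure, which has fewer cofibrations, admits no enrichment of this kind.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Spectral categories, that is, categories enriched in symmetric spectra~\cite{HSS}, play over the sphere the role that DG categories play over a ring. One studies them up to {\em stable quasi-equivalence}. Tabuada~\cite[5.10]{Tab} proved that these are the weak equivalences of a right proper Quillen model structure on the category $\SpCat$ of small spectral categories. We call it the {\em projective} model structure. It is the analogue of Bergner's model structure on simplicial categories~\cite{Bergner}, and existence theorems over general bases are due to Lurie~\cite[A.3.2]{HTT}, Berger--Moerdijk~\cite{BM}, Stanculescu~\cite{Stan} and Muro~\cite{Muro}.

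These theorems do not provide an enrichment in spaces. The evident candidate, which cotensors each morphism spectrum with a simplicial set, fails because its homotopies cannot move objects. The difficulty has been handled in two ways.

One can compute each mapping space separately. For DG categories, To\"en~\cite{Toen} does this with nerves of categories of bimodules, and Holstein~\cite{Holstein} with explicit simplicial resolutions.

Alternatively, one can change the category. Blumberg--Gepner--Tabuada~\cite[\S2]{BGT} use Dugger's theorem~\cite{Dugger} to replace $\SpCat$ by a Quillen equivalent simplicial model category, and Horel~\cite{Horel} passes from simplicial categories to internal categories.

\vspace{0.1cm}

We show here that $\SpCat$ itself can be enriched, with the same weak equivalences and without losing right properness. Our main theorem is the following.

\begin{theorem*}[\ref{main}]
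The category $\SpCat$ carries a model structure with the following properties.
\begin{itemize}
\item[(i)] It is right proper and combinatorial, its weak equivalences are the stable quasi-equivalences, and every projective cofibration is a cofibration.
\item[(ii)] It satisfies axiom SM7 for an explicit simplicial enrichment $\Map$ of $\SpCat$, which is part of an adjunction of two variables
$$\Hom(\ca\otimes K,\cb)\cong\Hom(K,\Map(\ca,\cb))\cong\Hom(\ca,\cb^K).$$
\item[(iii)] It is a cubical model category.
\end{itemize}
\end{theorem*}

The theorem cannot hold with Tabuada's cofibrations.

\begin{theorem*}[\ref{negative}]
The projective model structure is neither simplicial nor cubical for any enrichment, and it admits no enrichment as in {\rm(ii)}.
\end{theorem*}

We point out one limitation. The cubical action in (iii) is associative, but in (ii) the objects $(\ca\otimes K)\otimes L$ and $\ca\otimes(K\times L)$ are not isomorphic in general. So (ii) is a simplicial structure in a weak sense, comparable to the one on commutative DG algebras~\cite{BG}. We do not know whether some model structure on $\SpCat$ with these weak equivalences is simplicial in Quillen's strict sense.

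The enrichment borrows the classical description of a vector bundle as a family of idempotents. A path from an object $x_0$ to an object $x_1$ will be a third object $z$, having both as retracts, together with paths of idempotents from the two projectors to the identity of $z$. Cells of this kind impose equations, and most of the work consists in showing that they are homotopically correct when attached to an {\em arbitrary} spectral category. We then add them to the generating cofibrations by a relative form of the mapping cylinder argument with which Muro~\cite{MuroUnit} makes a monoidal unit cofibrant.

\section{Preliminaries}
An enriched functor has a property {\em locally} if it has it on all morphism objects. For a spectral category $\ca$, let $[\ca]$ be the category obtained by applying $\mathsf{Ho}(\mathsf{Sp}^\Sigma)(\mathbb S,-)$ to the morphism spectra. A spectral functor $F$ is a {\em stable quasi-equivalence} if it is locally a stable equivalence and $[F]$ is essentially surjective. The class $\cw$ of these functors is closed under transfinite composition, because stable equivalences are closed under filtered colimits.

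Let $\uS$ be the spectral category with one object and endomorphisms $\mathbb S$. Let $U(X)$ be the spectral category freely generated by two objects $1,2$ and a spectrum $X$ of morphisms from $1$ to $2$. The set $I$ consists of $\emptyset\to\uS$ and the functors $U(F_m\partial\Delta^n_+)\to U(F_m\Delta^n_+)$, where $F_m$ is left adjoint to evaluation in level $m$.

\begin{theorem}[{\cite[5.10]{Tab}, \cite[1.10]{BM}, \cite[1.1 and \S4]{Muro}}]\label{proj}
There is a right proper combinatorial model structure on $\SpCat$ with weak equivalences $\cw$ and generating cofibrations $I$. It has a set $J$ of generating trivial cofibrations with cofibrant domains. Its (trivial) fibrations are locally (trivial) fibrations for the projective stable model structure on $\mathsf{Sp}^\Sigma$.
\end{theorem}

We give $\sCat$ Bergner's model structure. The functor $\Sigma^\infty_+:\sCat\to\SpCat$ is left adjoint to taking level $0$, and it preserves cofibrations and weak equivalences. We also use the following facts.
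\begin{itemize}
\item[P1)] Call an enriched functor a {\em full embedding} if it is injective on objects and locally an isomorphism. Full embeddings are stable under cobase change; see \cite[5.2]{FL} and, for the enriched case, \cite{Stan}.
\item[P2)] Simplicial categories with a fixed set of objects $\co$ form a model category $\sCat_\co$, with local weak equivalences and local fibrations. A map is a cofibration if in each degree it freely adjoins a set of arrows, and degeneracies preserve these generators~\cite[\S7]{DK}.
\item[P3)] Coproducts in $\sCat_\co$, that is, free products, preserve weak equivalences~\cite[\S2]{DK}.
\end{itemize}

\subsection*{Idempotents}
A {\em morphism} $x\to y$ of a spectral category $\cb$ is a vertex of $\cb(x,y)_0$. A {\em retraction of $z$ onto $w$} is a pair of morphisms $p:w\to z$, $r:z\to w$ with $rp=1$.

The objects of the spectral category $\Kar(\cb)$ are the pairs $(x,e)$, with $e$ an idempotent endomorphism of $x$. The spectrum of morphisms from $(x,e)$ to $(x',e')$ is the retract $e'\,\cb(x,x')\,e$. A spectral functor $\ca\to\Kar(\cb)$ is the same as a {\em semifunctor} $\ca\to\cb$, which preserves composition but not necessarily identities.

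To {\em split} an idempotent $e$ of $x$ is to adjoin universally an object $w$ and a retraction of $x$ onto $w$ with $pr=e$. This just adds a copy of $(x,e)$ to $\cb$, so it is a full embedding. We use the same terms for other enrichments.

\subsection*{Absolute equivalences}
Let $R$ be a commutative monoid in symmetric sequences of pointed simplicial sets. An {\em $R$-category} is a category enriched in $R$-modules. A simplicial category $A$ gives an $R$-category $R[A]$ with morphism objects $R\wedge A(x,y)_+$. The functor $R[-]$ is a left adjoint, and $\mathbb S[-]=\Sigma^\infty_+$.

\begin{definition}
An $R$-functor $f$ is an {\em absolute equivalence} if it is bijective on objects and $f(x,y)\wedge_RZ$ is a level equivalence for all objects $x,y$ and all $R$-modules $Z$.
\end{definition}

Absolute equivalences satisfy two out of three, and they are closed under retracts and filtered colimits. Their behaviour under cell attachments is treated in the appendix. If $R$ is the unit symmetric sequence and $R[f]$ is an absolute equivalence, then the simplicial functor $f$ is a local weak equivalence.

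\section{Function complexes}
In this section we define the enrichment. For a simplicial set $L$, let $\cb^{[L]}$ have the objects of $\cb$ and the morphism spectra $\cb(x,y)^L$, composed by means of the diagonal of $L$.

An {\em $L$-family} from $\ca$ to $\cb$ is a semifunctor $\ca\to\cb^{[L]}$. A map of $L$-families is a natural transformation between the corresponding functors $\ca\to\Kar(\cb^{[L]})$. The composite of two $L$-families $F$ and $G$ is
$$\ca\longrightarrow\cb^{[L]}\longrightarrow\cc^{[L\times L]}\longrightarrow\cc^{[L]}.$$
The horizontal composite of $\varphi:F\to F'$ and $\psi:G\to G'$ has components $\psi_{F'a}\circ G(\varphi_a)$, and the identity of $F$ has components $F(1_a)$. As for ordinary functors, this defines a strict $2$-category. Restriction along a map $L'\to L$ is a strict $2$-functor.

\begin{notation}
For a non-empty subset $\sigma\subseteq[n]$, let $D^\sigma$ be the nerve of the poset of non-empty subsets of $\sigma$. It is a cone with apex the vertex $\sigma$. We write $D^n=D^{[n]}$. For a subcomplex $K\subseteq\Delta^n$, the subdivision $\Sd K\subseteq D^n$ is the union of the $D^\sigma$ over the faces $\sigma$ of $K$.
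\end{notation}

\begin{definition}\label{map}
An $n$-simplex of $\Map(\ca,\cb)$ consists of:
\begin{itemize}
\item[M1)] for each non-empty $\sigma\subseteq[n]$, a $D^\sigma$-family $F_\sigma$ from $\ca$ to $\cb$ whose restriction to the vertex $\sigma$ preserves identities;
\item[M2)] for $\tau\subseteq\sigma$, isomorphisms $\varphi_{\tau\sigma}:F_\tau\to F_\sigma|_{D^\tau}$ such that $\varphi_{\rho\sigma}=\varphi_{\tau\sigma}|_{D^\rho}\circ\varphi_{\rho\tau}$ whenever $\rho\subseteq\tau\subseteq\sigma$.
\end{itemize}
For $\alpha:[m]\to[n]$, we let $(\alpha^*F)_\tau$ be the restriction of $F_{\alpha(\tau)}$ along the induced map $D^\tau\to D^{\alpha(\tau)}$, and likewise for the $\varphi$'s. Two $n$-simplices are composed by composing their families and horizontally composing their isomorphisms.
\end{definition}

The map $D^\tau\to D^{\alpha(\tau)}$ preserves the apex, so $\alpha^*$ is well defined. Composition is simplicial, associative and unital, and the vertices of $\Map(\ca,\cb)$ are the spectral functors. Thus $\Map$ is a simplicial enrichment of $\SpCat$. The edges of $\Map(\uS,\cb)$ are the paths described in the introduction.

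\begin{proposition}\label{adj}
There are functors $\ca\otimes K$ and $\cb^K$, with natural bijections
$$\Hom(\ca\otimes K,\cb)\cong\Hom(K,\Map(\ca,\cb))\cong\Hom(\ca,\cb^K).$$
Let $\xi,\eta$ be objects of $\cb^{\Delta^n}$, with components $(z,e)$ and $(z',e')$ at $\sigma=[n]$. Then, naturally in $\cb$ and in the subcomplex $K\subseteq\Delta^n$,
$$\cb^K(\xi|_K,\eta|_K)\cong e'\,\cb(z,z')^{\Sd K}\,e.$$
\end{proposition}
\begin{proof}
Let $\cb^{\Delta^n}$ have the set of objects $\Map(\uS,\cb)_n$ and the morphism spectra $e'\,\cb(z,z')^{D^n}e$. A spectral functor $\ca\to\cb^{\Delta^n}$ consists of the family $F_{[n]}$, together with the remaining data of definition~\ref{map} on objects. The naturality of $\varphi_{\sigma[n]}$ then defines $F_\sigma$ uniquely on morphism spectra. So $\cb^{\Delta^n}$ represents $\Map(-,\cb)_n$, and by the Yoneda lemma it is simplicial in $n$.

The functor $(-)^{\Delta^n}$ preserves limits, and it preserves filtered colimits because the $D^\sigma$ are finite. As $\SpCat$ is locally presentable, it has a left adjoint $-\otimes\Delta^n$. We extend the two constructions to all $K$ by limits and colimits respectively.

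For a face $\sigma$, conjugation by $\varphi_{\sigma[n]}$ gives the last formula. The general case follows by taking the limit over the faces of $K$.
\end{proof}

\begin{remark}\label{degree}
The same definitions apply to simplicial categories. The functors $(-)^K$ commute with taking level $0$, so
$$\Sigma^\infty_+(A\otimes K)\cong(\Sigma^\infty_+A)\otimes K.$$
Let $A_k$ denote the ordinary category of $k$-simplices of $A$. The functor $A\mapsto A_k$ has a right adjoint, obtained by applying the right adjoint of $X\mapsto X_k$ to morphism sets. We use its values as targets in definition~\ref{map}. This shows that a functor from $(A\otimes\Delta^n)_k$ to an ordinary category $E$ consists of semifunctors and natural isomorphisms
$$F_{\sigma,t}:A_k\to E\quad(t\in D^\sigma_k),\qquad \varphi_{\tau\sigma,t}:F_{\tau,t}\to F_{\sigma,t}\quad(t\in D^\tau_k).$$
These are subject to three conditions: the object map of $F_{\sigma,t}$ does not depend on $t$; $F_{\sigma,t}$ preserves identities when $t$ is the degenerate simplex on the vertex $\sigma$; and the equations of M2) hold for each $t$.
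\end{remark}

\begin{notation}
For $i:\ca\to\cb$ and $f:K\to L$, we write $i\pp f$ for the pushout product
$$\ca\otimes L\cup_{\ca\otimes K}\cb\otimes K\longrightarrow\cb\otimes L.$$
We write $b_n$ for the inclusion $\partial\Delta^n\to\Delta^n$. We denote by $\ck$ the smallest set of simplicial functors which contains $\emptyset\to\ast$ and is closed under the operations $i\mapsto i\pp b_n$, $n\geq0$.
\end{notation}

\section{Simplicial categories}
Axiom SM7 forces the functors in $\Sigma^\infty_+\ck$ to be cofibrations. In this section we prove the two facts which make this possible, propositions~\ref{Kflat} and~\ref{contract}.

\subsection*{Flat functors}
Let $A\to B$ be a simplicial functor which is injective on objects. A {\em resolution} of it is a factorization $A\to Q\to B$ into a cofibration and a local weak equivalence which is bijective on objects. Given $R[A]\to\cc$ and a simplicial category $X$ under $A$, we write $\cc\cup_AX$ for the pushout $\cc\cup_{R[A]}R[X]$.

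\begin{definition}
The functor $A\to B$ is {\em flat} if it has a resolution such that $\cc\cup_AQ\to\cc\cup_AB$ is an absolute equivalence for every $R$ and every $R$-functor $R[A]\to\cc$.
\end{definition}

If one resolution has this property, then all do. Indeed, let $\co=\mathrm{obj}(B)$. By proposition~\ref{filt}(b) and Ken Brown's lemma, applied in $\sCat_\co$ under $A$, every map of resolutions induces an absolute equivalence. Moreover, every resolution maps to one in which $Q\to B$ is a trivial fibration.

We regard ordinary categories as discrete simplicial categories.

\begin{lemma}\label{diag}
If $A_k\to B_k$ is flat for every $k$, then $A\to B$ is flat.
\end{lemma}
\begin{proof}
Let $\co=\mathrm{obj}(B)$, and let $A'$ be $A$ with the missing objects of $\co$ freely adjoined. Consider the map $A'_\bullet\to B_\bullet$ of simplicial objects in $\sCat_\co$. Factor it as a Reedy cofibration $A'_\bullet\to Q_\bullet$ followed by a degreewise weak equivalence. Each $A_k\to Q_k\to B_k$ is then a resolution.

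The diagonal functor is left Quillen for the Reedy structure. Indeed, its right adjoint is $X\mapsto X^{[\Delta^\bullet]}$, whose matching objects are the $X^{[\partial\Delta^k]}$. The diagonal also preserves degreewise weak equivalences. So the diagonal $Q$ of $Q_\bullet$ is a resolution of $A\to B$.

Let $R$, $\cc$ and an $R$-module $Z$ be given. Write $R_k,\cc_k,Z_k$ for their parts of simplicial degree $k$, regarded as constant simplicial objects. Passing to a simplicial degree is a strong monoidal left adjoint, so it commutes with smash products and with pushouts of enriched categories. Hence the map
$$(\cc\cup_AQ)(x,y)\wedge_RZ\longrightarrow(\cc\cup_AB)(x,y)\wedge_RZ$$
is the diagonal of the maps
$$(\cc_k\cup_{A_k}Q_k)(x,y)\wedge_{R_k}Z_k\longrightarrow(\cc_k\cup_{A_k}B_k)(x,y)\wedge_{R_k}Z_k.$$
These are level equivalences by hypothesis, and therefore so is their diagonal.
\end{proof}

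Let $w=(w_1,\dots,w_l)$ be a finite family of objects of an $R$-category $\cd$. We write $\cd\langle w\rangle$ for the result of freely adjoining a new object $v$ and a retraction $(p_i,r_i)$ of $v$ onto each $w_i$. We define $\cd\langle w\rangle^h$ in the same way, except that each equation $r_ip_i=1$ is replaced by a new edge from $r_ip_i$ to $1$. Thus $\cd\to\cd\langle w\rangle^h$ is a finite sequence of cell attachments. Both constructions make sense for simplicial categories, and they commute with $R[-]$ and with cobase change.

\begin{lemma}\label{elem}
The canonical functor $\cd\langle w\rangle^h\to\cd\langle w\rangle$ is an absolute equivalence.
\end{lemma}
\begin{proof}
Let $\cg$ be an $R$-category with objects $w_i$ and morphisms $g_{ij}:w_i\to w_j$. Let $\cg^+$ contain $\cg$ as a full subcategory and have one more object $v$, with
\begin{gather*}
\cg^+(a,v)=\bigvee_i\cg(a,w_i),\qquad \cg^+(v,b)=\bigvee_j\cg(w_j,b),\\
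\cg^+(v,v)=R\vee\bigvee_{i,j}\cg(w_j,w_i).
\end{gather*}
We write the summands formally as $p_i\circ-$, $-\circ r_j$ and $p_i\circ-\circ r_j$, and compose by the rule $r_jp_i=g_{ij}$. Then $\cg^+$ is the universal $R$-category under $\cg$ with an object $v$ and morphisms $p_i,r_j$ satisfying this rule.

Let $\cg_1$ be obtained from $\cd$ by freely adjoining $g_{ij}$ for $i\neq j$, and put $g_{ii}=1$. Let $\cg_2$ be obtained from $\cg_1$ by attaching, for each $i$, an edge with one end at $1_{w_i}$. In $\cg_2$ let $g_{ii}$ be the other end of this edge. The universal properties give $\cd\langle w\rangle=\cg_1^+$ and $\cd\langle w\rangle^h=\cg_2^+$.

By proposition~\ref{filt}(b), $\cg_1\to\cg_2$ is an absolute equivalence. Hence so is the functor $\cg_2\to\cg_1$ which collapses the edges. The displayed formulas now give the result.
\end{proof}

\begin{definition}
Let $A$ be an ordinary category. An {\em $A$-tree} $T$ is defined inductively as a finite family of objects $w_i$ of $\Kar(A)$, called {\em leaves}, together with a finite family of $A$-trees $T_j$, called {\em branches}. Both families may be empty.

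Let $F:A\to E$ be a semifunctor. A {\em $T$-structure} on an object $Z$ of $\Kar(E)$, relative to $F$, consists of:
\begin{itemize}
\item[-] for each $i$, a retraction of $Z$ onto $F(w_i)$;
\item[-] for each $j$, an idempotent endomorphism of $Z$ and a $T_j$-structure on its image.
\end{itemize}
We denote by $A\langle T\rangle$ the category obtained from $A$ by freely adjoining one object $z$ with a $T$-structure.
\end{definition}

\begin{proposition}\label{tree}
The functor $A\to A\langle T\rangle$ is flat.
\end{proposition}
\begin{proof}
Put $B=A\langle T\rangle$, $A'=\Kar(A)$ and $B'=B\cup_AA'$. Let $B''$ be obtained from $B'$ by splitting the idempotents attached to all the iterated branches of $T$. We show in turn that $A'\to B''$, $A'\to B'$ and $A\to B$ are flat.

By its universal property, $B''$ is obtained from $A'$ by finitely many steps of the form $\cd\mapsto\cd\langle w\rangle$. Namely, working from the smallest branches up to $T$ itself, we adjoin for each tree an object which retracts onto its leaves and onto the objects of its branches. Let $Q''$ be built by the corresponding steps $\cd\mapsto\cd\langle w\rangle^h$.

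If $\cd'\to\cd$ is an absolute equivalence, then so are both functors
$$\cd'\langle w\rangle^h\longrightarrow\cd\langle w\rangle^h\longrightarrow\cd\langle w\rangle,$$
by proposition~\ref{filt}(a) and lemma~\ref{elem}. By induction, $\cc\cup_{A'}Q''\to\cc\cup_{A'}B''$ is an absolute equivalence for all $R$ and $\cc$. Taking for $R$ the unit and $\cc=R[A']$, we see that $Q''$ is a resolution. So $A'\to B''$ is flat.

Let $Q'\subseteq Q''$ be the full subcategory on the objects of $B'$. In each degree $Q''$ is obtained from $A'$ by freely adjoining objects and arrows, and degeneracies preserve these generating arrows. The deleted objects do not belong to $A'$. We can therefore argue as in Stanculescu's lemma (see \cite[\S3]{Tab}). In each degree, $Q'$ is freely generated over $A'\amalg\{z\}$ by the non-empty paths of generating arrows whose end points lie in $Q'$ and whose intermediate objects do not. Degeneracies preserve such paths. By P2), $Q'$ is a resolution of $A'\to B'$. By P1), $\cc\cup_{A'}Q'\to\cc\cup_{A'}B'$ is a restriction of the previous absolute equivalence to full subcategories. So $A'\to B'$ is flat.

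Finally, let $Q$ be any resolution of $A\to B$. By P1), $Q$ is a full subcategory of $Q\cup_AA'$, and each new object is a retract of an old one. Hence $Q\cup_AA'\to B'$ is locally a retract of $Q\to B$, and $Q\cup_AA'$ is a resolution of $A'\to B'$. Given $R[A]\to\cc$, we apply the flatness of $A'\to B'$ to $\cc\cup_AA'$ and obtain an absolute equivalence
$$(\cc\cup_AQ)\cup_AA'\longrightarrow(\cc\cup_AB)\cup_AA'.$$
By P1) again, it restricts to an absolute equivalence $\cc\cup_AQ\to\cc\cup_AB$.
\end{proof}

\begin{proposition}\label{Kflat}
Every functor in $\ck$ is flat.
\end{proposition}
\begin{proof}
By lemma~\ref{diag} and proposition~\ref{tree}, it suffices to show that each functor in $\ck$ is, in each degree, an extension by a tree. For $\emptyset\to\ast$ we take the empty tree. Suppose that $i:A\to B$ satisfies $B_k=A_k\langle T\rangle$, with new object $z$, and write $i\pp b_n:A'\to B'$.

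We use remark~\ref{degree}. A functor $A'_k\to E$ prescribes all the data on $A_k$, and it prescribes on $B_k$ the data indexed by proper subsets of $[n]$. To extend it to $B'_k$ we must choose an object $z'$ of $E$, the common value of the $F_{[n],t}$ on $z$. We must then make an independent choice for each $t\in D^n_k$. There are three cases.
\begin{itemize}
\item[-] The simplex $t$ is degenerate on the vertex $[n]$. We must extend $F_{[n],t}$ to a functor on $B_k$. This is a $T$-structure on $z'$, relative to $F_{[n],t}$.
\item[-] The simplex $t$ lies in $\Sd\partial\Delta^n$. Let $\tau$ be the smallest subset with $t\in D^\tau_k$. The component of $\varphi_{\tau[n],t}$ at $z$, together with its target, is a retraction of $z'$ onto the object $F_{\tau,t}(z)$ of $\Kar(E)$. Any such retraction determines $F_{[n],t}$ by naturality and the other $\varphi_{\sigma[n],t}$ by M2), and all the conditions then hold.
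\item[-] In the remaining case we must extend $F_{[n],t}$ to a semifunctor on $B_k$. This is an idempotent of $z'$ with a $T$-structure on its image, relative to $F_{[n],t}$.
\end{itemize}
Now take the universal data, which have values in $A'_k$, and note that a semifunctor carries trees to trees. Start with the tree $F_{[n],t}(T)$ of the first case. Add a leaf $F_{\tau,t}(z)$ for each $t$ of the second case, and a branch $F_{[n],t}(T)$ for each $t$ of the third. As $D^n_k$ is finite, this is an $A'_k$-tree $T'$, and we have shown that $B'_k=A'_k\langle T'\rangle$.
\end{proof}

\subsection*{Contractibility}

\begin{proposition}\label{contract}
For every simplicial category $A$, the projection $A\otimes\Delta^n\to A$ is a weak equivalence.
\end{proposition}
\begin{proof}
It is surjective on objects, so we must show that it is a local weak equivalence.

Let $A^\odot$ be the universal target of a $D^n$-family $F$ from $A$ which preserves identities at the vertex $[n]$. It has the objects of $A$. Restrict $F$ along the contraction $D^n\times\Delta^1\to D^n$ onto the apex. This gives a functor $A^\odot\to(A^\odot)^{[\Delta^1]}$, which is a homotopy between the identity and the composite $A^\odot\to A\to A^\odot$. So $A^\odot\to A$ is locally a homotopy equivalence.

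Put $e_a=F(1_a)$. Let $C$ be obtained from $A^\odot$ by splitting the value of $e_a$ at the vertex $\tau$, for all objects $a$ and all non-empty proper $\tau\subset[n]$. Call the new objects $z_\tau(a)$. The projection $C\to A$ is locally a retract of $A^\odot\to A$, and hence it is a local weak equivalence.

In definition~\ref{map}, the family $F_{[n]}$ and the components of the $\varphi_{\tau[n]}$ determine everything else. Consequently $A\otimes\Delta^n$ is obtained from $C$ by freely adjoining, for each pair $(\tau,a)$, morphisms parametrized by $D^\tau$,
$$p:(a,e_a)\to z_\tau(a),\qquad r:z_\tau(a)\to(a,e_a),\qquad rp=e_a,$$
which agree at the vertex $\tau$ with the given splitting.

Define $C^h$ in the same way, but replace the equation $rp=e_a$ by an endomorphism $h$ of $(a,e_a)$ parametrized by $D^\tau\times\Delta^1$. We require $h=rp$ on $D^\tau\times\{0\}$, and $h=e_a$ on $D^\tau\times\{1\}$ and on $\{\tau\}\times\Delta^1$. The inclusions
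$$\{\tau\}\subset D^\tau,\qquad D^\tau\times\partial\Delta^1\cup\{\tau\}\times\Delta^1\subset D^\tau\times\Delta^1$$
are anodyne. So $C\to C^h$ has the left lifting property with respect to local fibrations: we lift $p$ and $r$, then $h$, composing each lift with $e_a$ on the appropriate sides. Thus $C\to C^h$ is a local weak equivalence.

It remains to treat $C^h\to A\otimes\Delta^n$. Let $\mathrm{Ret}^h\to\mathrm{Ret}$ be the simplicial functor $\ast\langle\ast\rangle^h\to\ast\langle\ast\rangle$, which is a local weak equivalence by lemma~\ref{elem}. If we keep the coordinate $\Delta^1$ as a separate simplicial direction, then $C^h\to A\otimes\Delta^n$ is the diagonal of a map of simplicial objects in simplicial categories.

In degree $k$, the target of this map is $C_k$ with a free retraction of $z_\tau(a)$ onto $(a,e_a(t))$, for each $(\tau,a)$ and each $t\in D^\tau_k$ not degenerate on $\tau$. The source is $C_k$ with the corresponding retractions up to an edge. Split $e_a(t)$ once for each triple $(\tau,a,t)$. This does not change the morphisms between the old objects, and the map becomes the free product of an identity with copies of $\mathrm{Ret}^h\to\mathrm{Ret}$. By P3) it is a local weak equivalence for every $k$, and therefore so is the diagonal.
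\end{proof}

\section{The enriched model structure}
In this section we identify $\ck$ with its image under $\Sigma^\infty_+$.

\subsection*{Generating sets}
For each $\kappa:A\to B$ in $\ck$, choose a resolution $A\to Q\to B$ and regard it in $\SpCat$. Factor the fold map as
$$Q\cup_AQ\longrightarrow Z\longrightarrow Q,$$
a projective cofibration followed by a projective trivial fibration. Let $M=Z\cup_QB$, glued along the second copy of $Q$, and let $j_\kappa:Q\to M$ be induced by the first copy. There is a functor $M\to B$ which restricts to $Q\to B$ along $j_\kappa$ and to the identity on $B$.

\begin{definition}
We put $I'=I\cup\ck$ and $J'=J\cup\{j_\kappa\mid\kappa\in\ck\}$.
\end{definition}

\subsection*{Main theorem}
By {\em cubical sets} we mean presheaves on the cube category with faces and degeneracies only. They form a monoidal model category, Quillen equivalent to simplicial sets. Its generating cofibrations are the boundary inclusions of the cubes, and its generating trivial cofibrations are the open box inclusions~\cite[\S8.4]{Cis}. A {\em cubical model category} is a module over it in the sense of~\cite[4.2.18]{Hovey}.

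\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] The sets $I'$ and $J'$ generate a right proper combinatorial model structure on $\SpCat$ whose weak equivalences are the stable quasi-equivalences.
\item[(ii)] For every cofibration $i:\ca\to\cb$ and every fibration $p:\cx\to\cy$, the map
$$\Map(\cb,\cx)\longrightarrow\Map(\ca,\cx)\times_{\Map(\ca,\cy)}\Map(\cb,\cy)$$
is a Kan fibration. It is trivial if $i$ or $p$ is.
\item[(iii)] The cylinder $-\otimes\Delta^1$ makes $\SpCat$ a cubical model category.
\end{itemize}
\end{theorem}

\subsection*{Proof of theorem~\ref{main}}
For (i) we use the recognition theorem~\cite[2.1.19]{Hovey}. Its conditions on smallness and on $\cw$ hold by theorem~\ref{proj}. The next two lemmas give the others.

\begin{lemma}\label{Jcell}
$J'\text{-}\mathrm{cell}\subseteq\cw\cap I'\text{-}\mathrm{cof}$.
\end{lemma}
\begin{proof}
The functor $j_\kappa$ is the composite $Q\to Q\cup_AB\to M$ of a cobase change of $\kappa$ and a projective cofibration. So it lies in $I'\text{-}\mathrm{cof}$.

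Since $\cw$ is closed under transfinite composition, it remains to show that the cobase change of $j_\kappa$ along any $Q\to\cc$ lies in $\cw$. It factors as
$$\cc\longrightarrow\cc\cup_QZ\longrightarrow\cc\cup_QM.$$
The first functor is a projective trivial cofibration, because $Q\to Z$ is one. The second is the cobase change of $\cc\cup_AQ\to\cc\cup_AB$ along the projective cofibration $\cc\cup_AQ\to\cc\cup_QZ$. By propositions~\ref{Kflat} and~\ref{filt}(a) it is an absolute equivalence, so it lies in $\cw$.
\end{proof}

\begin{lemma}
$I'\text{-}\mathrm{inj}=J'\text{-}\mathrm{inj}\cap\cw$.
\end{lemma}
\begin{proof}
The inclusion $\subseteq$ follows from $I\subseteq I'$ and lemma~\ref{Jcell}. Conversely, let $p:\cx\to\cy$ lie in $J'\text{-}\mathrm{inj}\cap\cw$. Then $p$ is a projective trivial fibration. Consider a lifting problem $A\to\cx$, $B\to\cy$ for some $\kappa\in\ck$. We first lift $Q\to B\to\cy$ to a functor $Q\to\cx$ under $A$. We then extend this along $j_\kappa$ to a lift $M\to\cx$ of $M\to B\to\cy$. Its restriction to $B$ solves the problem.
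\end{proof}

So the model structure exists. Its fibrations are projective fibrations, and hence it is right proper by theorem~\ref{proj}. This proves (i).

By proposition~\ref{adj} and \cite[4.2.2, 4.2.5]{Hovey}, part (ii) follows from the next lemma.

\begin{lemma}\label{SM7}
Let $i$ be a cofibration and $\lambda:\Lambda^n_k\to\Delta^n$ a horn inclusion.
\begin{itemize}
\item[(a)] The functor $i\pp b_n$ is a cofibration.
\item[(b)] The functor $i\pp\lambda$ is a trivial cofibration.
\item[(c)] If $i$ is trivial, then so is $i\pp b_n$.
\end{itemize}
\end{lemma}
\begin{proof}
By adjunction it suffices to treat $i\in I'$ in (a) and (b), and $i\in J'$ in (c).

Let $p:\cx\to\cy$ be a fibration and $K\subseteq\Delta^n$ a subcomplex. By proposition~\ref{adj}, the functor $\cx^{\Delta^n}\to\cx^K\times_{\cy^K}\cy^{\Delta^n}$ is locally a retract of maps of the form
$$\cx(z,z')^{D^n}\longrightarrow\cx(z,z')^{\Sd K}\times_{\cy(pz,pz')^{\Sd K}}\cy(pz,pz')^{D^n}.$$
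The stable model structure on $\mathsf{Sp}^\Sigma$ is simplicial. So these maps are trivial fibrations if $p$ is trivial or $K$ is a horn. This proves (a) and (b) for the functors $U(F_m\partial\Delta^l_+)\to U(F_m\Delta^l_+)$.

The other elements of $I'$ lie in $\ck$, which is closed under $-\pp b_n$. This completes (a). It follows by induction that all functors in $\ck$ have cofibrant domains. The same is then true of all functors in $J'$.

Let $i:A\to B$ lie in $\ck$. By (a) and proposition~\ref{contract}, the functor $A\otimes-$ preserves colimits and cofibrations, and it sends $\Delta^n\to\Delta^0$ to a weak equivalence. It therefore preserves trivial cofibrations~\cite[3.6.8]{Hovey}, and so does $B\otimes-$. Two out of three shows that $i\pp\lambda$ is a weak equivalence. This completes (b).

Let $i:\ca\to\cb$ lie in $J'$. Both $\ca$ and $\cb$ are cofibrant, so by (b) the projections $\ca\otimes\Delta^n\to\ca$ and $\cb\otimes\Delta^n\to\cb$ are weak equivalences. Hence $i\otimes\Delta^n$ is one. By induction on dimension and the gluing lemma for cofibrant objects, $i\otimes K$ is a weak equivalence for every finite $K$. In particular $i\otimes\partial\Delta^n$ is a trivial cofibration, and (c) follows by two out of three.
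\end{proof}

It remains to prove (iii). The cube category is the free strict monoidal category on an object with two maps from the unit and a common retraction of them~\cite{GM}. So the cylinder $-\otimes\Delta^1$ defines an action of the cube category on $\SpCat$ by colimit preserving functors. By left Kan extension we obtain an associative and unital action of cubical sets. It preserves colimits in each variable, so it has both right adjoints.

The boundary inclusion of the $n$-cube is the pushout product of $n$ copies of the boundary inclusion of the interval. An open box inclusion is obtained by replacing one factor by the inclusion of an end point. By associativity, the pushout product axiom follows by applying the case $n=1$ of lemma~\ref{SM7} once for each factor. The unit axiom is automatic, as the $0$-cube is cofibrant. The proof of theorem~\ref{main} is complete.

\subsection*{Properties}

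\begin{corollary}
The identity is a left Quillen equivalence from the projective model structure to that of theorem~\ref{main}. If $\ca$ is cofibrant and $\cb$ is fibrant in the latter, then $\Map(\ca,\cb)$ is a Kan complex which models the derived mapping space, and $\cb^{\Delta^1}$ is a path object for $\cb$.
\end{corollary}
\begin{proof}
The weak equivalences agree and $I\subseteq I'$. By theorem~\ref{main}(ii), $\ca\otimes\Delta^\bullet$ is a cosimplicial resolution of $\ca$ and $\cb^{\Delta^\bullet}$ is a simplicial resolution of $\cb$.
\end{proof}

\begin{remark}
By the definition of $\ck$, our class of cofibrations is the smallest one which contains the projective cofibrations and for which $\Map$ can satisfy SM7. The simplicial tensor is not associative: $(\uS\otimes\Delta^1)\otimes\Delta^1$ has $9$ objects, whereas $\uS\otimes(\Delta^1\times\Delta^1)$ has $11$.
\end{remark}

\section{Projective cofibrations}
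In this section we show that new cofibrations are needed for any choice of enrichment.

\begin{theorem}\label{negative}
There is no colimit preserving functor $\mathrm{Cyl}:\SpCat\to\SpCat$, with natural transformations $i_0,i_1:\mathrm{Id}\to\mathrm{Cyl}$ and a common retraction $\pi:\mathrm{Cyl}\to\mathrm{Id}$, such that:
\begin{itemize}
\item[C1)] $\mathrm{Cyl}$ preserves projective cofibrations;
\item[C2)] for projectively cofibrant $\ca$, the functor $\ca\amalg\ca\to\mathrm{Cyl}(\ca)$ is a projective cofibration and $\pi:\mathrm{Cyl}(\ca)\to\ca$ is a stable quasi-equivalence.
\end{itemize}
In particular, the projective model structure is neither simplicial nor cubical. Nor does it satisfy SM7 for any simplicial enrichment which is part of an adjunction of two variables.
\end{theorem}

The proof uses the following description of an $I$-cell complex in a fixed simplicial degree $k$. By an {\em element} we mean a $k$-simplex, other than the base point, in some level of some morphism spectrum. A cell $U(F_m\partial\Delta^n_+)\to U(F_m\Delta^n_+)$ contributes one free generator of level $m$, or {\em letter}, for each $k$-simplex of $\Delta^n$ outside $\partial\Delta^n$. So in degree $k$ a morphism spectrum is a wedge of copies of $F_{m_1+\dots+m_r}S^0$, indexed by the composable words in letters of levels $m_1,\dots,m_r$. Thus every element has a word, and the following hold.
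\begin{itemize}
\item[W1)] The level of an element is at least the sum of the levels of its letters. An element of level $0$ with empty word is an identity.
\item[W2)] Composition concatenates words. Permutations and structure maps do not change them.
\item[W3)] Suppose that a spectral functor between cell complexes, or a simplicial operator, does not send an element to the base point. Then it sends none of its letters to the base point, and it acts on the word by substitution.
\end{itemize}

\begin{proof}[Proof of theorem~\ref{negative}]
The last assertions follow from the first by tensoring with the interval. Suppose that $\mathrm{Cyl}$ exists. Put $\ca_n=\Sigma^\infty_+[n]$, $\Gamma=\mathrm{Cyl}(\uS)$ and $\cn=\mathrm{Cyl}(\ca_1)$. By C1), $\Gamma$ is projectively cofibrant, and the two objects of $\ca_1$ give a projective cofibration $\Gamma\amalg\Gamma\to\cn$. The functor $[1]\to[0]$ induces $\varepsilon:\cn\to\Gamma$, which extends the fold map. By C2), the objects $o=i_0(\ast)$ and $o'=i_1(\ast)$ of $\Gamma$ are distinct.

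Write $\Gamma$ as a retract of a cell complex $\bar\Gamma$. The cobase change of $\Gamma\amalg\Gamma\to\cn$ to $\bar\Gamma\amalg\bar\Gamma$ is a retract of a relative cell complex $\bar\Gamma\amalg\bar\Gamma\to\bar\cn$. So $\cn\to\bar\cn$ is a split monomorphism, and $\varepsilon$ extends to a functor $\varepsilon:\bar\cn\to\bar\Gamma$ which is the fold map on $\bar\Gamma\amalg\bar\Gamma$.

Call a letter of $\bar\cn$ {\em inner} if it does not belong to $\bar\Gamma\amalg\bar\Gamma$. Call an element {\em vertical} if $\varepsilon$ sends it to an identity. By W1) and W3), the letters of a vertical element are inner and vertical.

We claim that every inner letter occurring in an element $y$ of $\cn$ is vertical. Since $\mathrm{Cyl}$ preserves colimits, $\mathrm{Cyl}(\ca_n)$ consists of $n$ copies of $\cn$ glued end to end along $\Gamma$. It maps to the cell complex $\bar\cn_n$ made of $n$ copies of $\bar\cn$ glued along $\bar\Gamma$. The arrow $0\to n$ of $[n]$ therefore induces a functor $\cn\to\bar\cn_n$. Let $y_n$ be the image of $y$.

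For $1\leq j\leq n$, let $\varepsilon_j:\bar\cn_n\to\bar\cn$ be the identity on the $j$-th copy. On each other copy let it be $\varepsilon$, followed by the inclusion of the appropriate end. This functor is compatible with the map $[n]\to[1]$ which collapses all the generating arrows except the $j$-th. Hence $\varepsilon_j(y_n)=y$.

By W3), the inner letters of $y_n$ which lie in the $j$-th copy are exactly the inner letters of $y$, for every $j$. Let $m$ be one of them and take $n\geq2$. The level of $y$ is then at least $n$ times the level of $m$. From $y=\varepsilon_1(y_n)$ we see that $\varepsilon(m)$ is not the base point, and that the word of $y$ is at least $n-1$ times as long as that of $\varepsilon(m)$. As $n$ is arbitrary, $m$ has level $0$ and $\varepsilon(m)$ has empty word. The claim follows from W1).

We now construct a grading of $\cn$. Choose a function $s:\mathrm{obj}(\bar\cn)\to\{0,1\}$ which is $0$ on the first copy of $\bar\Gamma$ and $1$ on the second. For an inner letter $m:a\to b$ with $\varepsilon(a)=o$, put $\nu(m)=s(b)-s(a)$. For all other letters put $\nu(m)=0$, and extend $\nu$ additively to elements. For a vertical element from $a$ to $b$ the sum telescopes: it is $s(b)-s(a)$ if $\varepsilon(a)=o$, and $0$ otherwise.

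Simplicial operators preserve vertical elements and preserve $\bar\Gamma\amalg\bar\Gamma$. By the claim and W3), they therefore preserve $\nu$ on the elements of $\cn$ which they do not send to the base point. Together with W2), this gives decompositions of symmetric spectra
$$\cn(a,b)=\bigvee_{d\in\mathbb Z}\cn(a,b)^d$$
according to the value of $\nu$. Composition adds degrees, and $\Gamma\amalg\Gamma$ lies in degree $0$.

Let $u$ and $v$ be the images of the generating arrow of $\ca_1$ under $i_0$ and $i_1$. They are vertical and lie over $o$ and $o'$ respectively, so $\nu(u)=1$ and $\nu(v)=0$. By C2) there is $h\in[\Gamma](o,o')$ with $\pi(h)=1$. Let $h_0,h_1$ be its two copies in $[\cn]$. The stable quasi-equivalence $\pi:\cn\to\ca_1$ sends both $h_1u$ and $vh_0$ to the generator of $[\ca_1](0,1)=\mathbb Z$. So these two classes are equal and non-zero. But the first lies in the summand of degree $1$ and the second in the summand of degree $0$, a contradiction.
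\end{proof}

\appendix
\section{Cell attachments and absolute equivalences}
We apply the filtration of Schwede--Shipley~\cite[6.2]{SS}, in its form with several objects (see \cite[Appendix~A]{Tab} and \cite{Muro}). Let $j:K\to L$ be a map of $R$-modules, and let $U(K)\to\cc$ send the two objects to $c_1,c_2$. Put $\cc'=\cc\cup_{U(K)}U(L)$. Then, naturally in $\cc$, the module $\cc'(x,y)$ is the colimit of a sequence $\cc(x,y)=P_0\to P_1\to\cdots$. The map $P_{n-1}\to P_n$ is a cobase change of $j^{\square n}\wedge_RZ_n(\cc)$, where $j^{\square n}$ is the iterated pushout product and
$$Z_n(\cc)=\cc(x,c_1)\wedge_R\cc(c_2,c_1)^{\wedge_R(n-1)}\wedge_R\cc(c_2,y).$$
This requires no cofibrancy hypothesis on $\cc$.

By a {\em cell} we mean the adjunction of a free object, or a functor $U(R\otimes f)$ with $f$ a monomorphism of symmetric sequences. For $R=\mathbb S$, the elements of $I$ are cells.

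\begin{proposition}\label{filt}
\begin{itemize}
\item[(a)] Absolute equivalences are stable under cobase change along relative cell complexes $\cc\to\cc'$, and along their retracts under $\cc$.
\item[(b)] If $g$ is a trivial cofibration in $\sCat_\co$, then every cobase change of $R[g]$ is an absolute equivalence.
\end{itemize}
\end{proposition}
\begin{proof}
(a) By closure under retracts and filtered colimits, it suffices to attach one cell. The case of a free object is clear. Let $j=R\otimes f$, let $\cc\to\cd$ be an absolute equivalence, and let $Z$ be an $R$-module. Changing one factor at a time, we see that $Z_n(\cc)\to Z_n(\cd)$ is a level equivalence after smashing with any $R$-module.

For every $R$-module $Y$, the map $j^{\square n}\wedge_RY=f^{\square n}\otimes Y$ is a monomorphism. So the gluing lemma for pointed simplicial sets applies in each level. It shows by induction that $P_n(\cc)\wedge_RZ\to P_n(\cd)\wedge_RZ$ is a level equivalence, and we pass to the colimit.

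(b) The map $g$ is a retract of a transfinite composite of attachments of horn inclusions $\lambda$ to morphism spaces. So it suffices to take $j=R\wedge\lambda_+$. The map $\lambda^{\square n}$ is anodyne, and hence $j^{\square n}\wedge_RY=(\lambda^{\square n})_+\wedge Y$ is an injective level equivalence for every $Y$. Such maps are closed under cobase change and sequential composition.
\end{proof}

\end{document}
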